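\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{Balanced split loci and closed one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angulo Ardoy and Guijarro showed that the balanced split loci of a convex Hamilton-Jacobi problem on a compact $n$-manifold $\Omega$ are parametrized by an open subset of $H^1(\Omega,\partial\Omega;\RR)$. We give a short proof. The characteristics that stop at such a locus define a bounded one-form. This form is closed away from a compact set of zero $(n-1)$-dimensional measure, so it is closed everywhere, and its primitive on the universal cover is a viscosity solution. The proof needs no Lipschitz estimate for the cut time and no description of the locus in codimension two.
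\end{abstract}

\section{Introduction}

Let $\Omega$ be a compact connected $n$-manifold with nonempty boundary, and consider the problem
\begin{equation}\label{HJ}
H(p,du(p))=1\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega,
\end{equation}
where $H$ is dual to a Finsler metric with distance $d$. Its viscosity solution is the Lax-Oleinik function
\begin{equation}\label{LO}
u(p)=\inf_{z\in\partial\Omega}\{g(z)+d(z,p)\}.
\end{equation}
Write $\Sing(u)$ for the closure of the set where $u$ is not differentiable. The characteristics, stopped at $\Sing(u)$, cover its complement exactly once, and their directions at $\Sing(u)$ obey a first order condition that goes back to Itoh and Tanaka \cite{IT01}. Angulo Ardoy and Guijarro called the sets with these properties \emph{balanced split loci} \cite{AG1}, and classified them in \cite{AG}. Each one comes from a viscosity solution on the universal cover, after a constant is added to $g$ on each boundary component.

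The only proof we know of is that of \cite{AG}, also presented in \cite{An}. The characteristics stopped at a balanced split locus $S$ define a discontinuous function $h$. Its jumps define an $(n-1)$-current $T$, and the main task is to show that $\partial T=0$. To give $T$ finite mass, it is proved that the conjugate times and the time needed to reach $S$ are Lipschitz, extending \cite{IT01,LN}. Since $\partial T$ may live in codimension two, the proof then uses the classification of the points of $S$ up to codimension three from \cite{AG1}, followed by a detailed study of edge, degenerate cleave and crossing points.

We work instead with the one-form $\alpha$ that equals $dh$ outside $S$. Formally, the derivative of $h$ is the sum of $\alpha$ and a jump part $T$, so $d\alpha=0$ is the same equation as $\partial T=0$. The gain is that $\alpha$ is \emph{bounded}, and compact sets of zero $\Hn$ measure are removable for bounded closed forms. All edge, degenerate cleave and crossing points can therefore be discarded. At the remaining points of $S$, the form $\alpha$ is the differential of the minimum of two smooth functions. Integrating $\alpha$ then produces the viscosity solution and its boundary constants at once.

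This reduction is the new point of the paper. The ingredients are known, and we include their short proofs. The removability argument is the classical one, found in general form in Harvey and Polking \cite{HP}. The description of a cut locus up to an $\Hn$-null set appears in \cite{He,IT98,MM}, and was extended to balanced split loci in \cite{AG1}. The Lipschitz estimates and finer structure theorems of \cite{AG} are of independent interest, and we neither use nor reprove them.

\subsection{Outline}

Section \ref{s:results} contains the definitions, the theorems and three examples. Section \ref{s:prelim} collects elementary facts about characteristics. Section \ref{s:main} deduces the theorems from the equation $d\alpha=0$, which is proved in Section \ref{s:closed}.

\section{Statement of results}\label{s:results}

\subsection{Setting}

All data are $C^\infty$. The Hamiltonian $H(p,\xi)$ is positively homogeneous of degree one in $\xi$. For $\xi\ne0$ it is smooth, positive, and strictly convex in the Finsler sense: $H_{\xi\xi}$ is positive semidefinite with kernel $\RR\xi$. Let $\varphi$ be the dual norm, and let $d(p,q)$ be the infimum of the $\varphi$-lengths of the paths in $\Omega$ from $p$ to $q$. We do not assume that $d$ is symmetric. A unit covector $w$ has a dual unit vector $X=H_\xi(w)$, and
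\begin{equation}\label{dual}
w(X)=1,\qquad w'(X)<1\quad\text{for every other unit covector }w'.
\end{equation}

We assume that $g(y)-g(z)<d(z,y)$ for distinct $y,z\in\partial\Omega$. As in \cite{AG}, the characteristic field is transversal: at each $z\in\partial\Omega$ there is a unit covector $\Gamma(z)$ that restricts to $dg$ on $T_z\partial\Omega$ and whose dual vector points strictly inwards. By convexity, exactly one other unit covector restricts to $dg$, and its dual points strictly outwards. Also, $dg\le\theta_0\varphi$ on $T\partial\Omega$ for some $\theta_0<1$.

Extend $H$ to a closed $n$-manifold containing $\Omega$, and let $\Phi_t$ be its Hamiltonian flow. For $x=(t,z)\in\RR\times\partial\Omega$ put
\[
W(x)=\Phi_t(\Gamma(z)),\qquad F(x)=\text{the base point of }W(x),\qquad U(x)=g(z)+t.
\]
The \emph{characteristics} $t\mapsto F(t,z)$ are unit speed geodesics, with velocity dual to $W$. Let $V$ be the closed set of pairs $(t,z)$ such that $t\ge0$ and $F([0,t]\times\{z\})\subset\Omega$. A point $x$ is \emph{conjugate} if $dF_x$ is singular.

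\begin{dfn}\label{d:split}
Let $S$ be a closed subset of the interior of $\Omega$. Suppose that the characteristic from each $z\in\partial\Omega$ meets $S$ before leaving $\Omega$, for the first time at $t=\rho_S(z)$. We say that $S$ \emph{splits} $\Omega$ if $F$ maps
\[
A(S)=\{(t,z):0\le t<\rho_S(z)\}
\]
bijectively onto $\Omega\setminus S$.
\end{dfn}

Such a set determines a one-form $\alpha$ on $\Omega\setminus S$, given by $\alpha(F(x))=W(x)$ for $x\in A(S)$. For $p\in\Omega$, let $R_p$ be the set of limits of sequences $\alpha(p_i)$ with $p_i\notin S$ and $p_i\to p$. Its elements are unit covectors; in \cite{AG} this set is called $R_p^*$.

\begin{dfn}
A set $S$ that splits $\Omega$ is a \emph{split locus} if it is the closure of $\{p\in S:\sharp R_p\ge2\}$. A split locus is \emph{balanced} if the following holds at each $p\in S$, in any chart. Whenever $p_i\to p$, $(p-p_i)/|p-p_i|\to v$, $w_i\in R_{p_i}$ and $w_i\to w_\infty$, we have
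\begin{equation}\label{bal}
w_\infty(v)\ge w(v)\qquad\text{for all }w\in R_p.
\end{equation}
\end{dfn}

Let $\tO$ be the universal cover. Lifted objects keep their names, and on $\tO$ the letter $d$ denotes the distance of the lifted metric. A locally constant function $a:\partial\tO\to\RR$ is \emph{equivariant} if $a\circ\phi-a$ is constant for each deck transformation $\phi$. It is \emph{compatible} if, for some $\theta<1$, the function $G=g+a$ satisfies
\begin{equation}\label{comp}
G(y)-G(z)\le\theta\, d(z,y)\qquad\text{for all }y,z\in\partial\tO.
\end{equation}
We write $u_a$ for the solution \eqref{LO} on $\tO$ with boundary data $G$.

\paragraph{Remark.} Definition \ref{d:split} spells out two conventions that are tacit in \cite{AG}: the set $S$ avoids the boundary, and $\rho_S$ is real valued. Moreover, compatibility is printed there as $|G(y)-G(z)|<d(z,y)$. We have removed the absolute value and kept the constant $\theta$ used in \cite{AG1}. This changes nothing when $d$ is symmetric and $\pi_1(\Omega)$ is finite (Lemma \ref{l:near}). In general the classification is false without these two corrections, as Section \ref{s:examples} shows.

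\subsection{Results}

The following three theorems are the classification of \cite{AG}.

\begin{theorem}\label{t:0}
If $\Omega$ is simply connected and $\partial\Omega$ is connected, the only balanced split locus is $\Sing(u)$, where $u$ is the solution of \eqref{HJ}.
\end{theorem}

\begin{theorem}\label{t:1}
If $\Omega$ is simply connected, every balanced split locus equals $\Sing(u_a)$ for some function $a$ that is constant on each component of $\partial\Omega$.
\end{theorem}

\begin{theorem}\label{t:2}
For every equivariant compatible $a$, the set $\Sing(u_a)$ is invariant under deck transformations and projects to a balanced split locus $S[a]\subset\Omega$. Moreover:
\begin{enumerate}
\item The map $a\mapsto S[a]$ is a bijection from the equivariant compatible functions, modulo constants, onto the set of balanced split loci.
\item The equivariant functions modulo constants are naturally identified with $H^1(\Omega,\partial\Omega;\RR)$. The compatible ones form an open convex subset containing $0$.
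\end{enumerate}
\end{theorem}

The identification is as follows. A closed one-form $\beta$ on $\Omega$ with zero pullback to $\partial\Omega$ has a primitive on $\tO$, and its class corresponds to the restriction $a_\beta$ of this primitive to $\partial\tO$.

The theorems rest on the next statement.

\begin{prop}\label{p:closed}
A balanced split locus has Lebesgue measure zero, and its form $\alpha$ satisfies $d\alpha=0$ in the interior of $\Omega$, in the sense of distributions.
\end{prop}

\subsection{Examples}\label{s:examples}

These examples explain our conventions and are not used in the proofs. In all of them $g=0$.

Let $e=(1,0)$ and $\Omega=\{p\in\RR^2:|p|\le4,\ |p-e|\ge1\}$, with the Euclidean metric. The sets $S[a]$ are the ellipses $|p|+|p-e|=r$ with $3<r<7$. The ellipse with $r=3$ touches $\partial\Omega$ but meets every other requirement for a balanced split locus. So sets that touch the boundary have to be excluded.

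Let $\Omega=[0,1]$, with $d(0,1)=1$ and $d(1,0)=2$. Every interior point is a balanced split locus, and these points correspond to the values $-2<a(1)-a(0)<1$. An absolute value in \eqref{comp} would miss some of them.

Finally, let $P$ be the set of equivariant functions, modulo constants, that satisfy the pointwise inequality $G(y)-G(z)<d(z,y)$ for $y\neq z$. It need not be open. Remove a small disc centred at $(\frac12,\frac12)$ from the torus $\RR^2/\mathbb{Z}^2$. Let $\beta=dp_2-d(\chi p_2)$, where the cutoff $\chi$ equals $1$ near the disc and is supported in a slightly larger one. Take the metric $f(p_1)^2(dp_1^2+dp_2^2)$, with $f\ge1=f(0)$ and $f$ so large on the support of $\chi$ that $|\beta|\le1$. Since $\beta$ vanishes near the boundary, $a_\beta\in P$. But $sa_\beta\notin P$ for $s>1$: a loop based on the boundary that winds $k$ times around $\{p_1=0\}$ can have length $k+O(1)$, while $\beta$ has integral $k$ on it.

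In every case, the compatible functions are exactly the interior of $P$. Indeed, they form an open subset of $P$, and if $(1+\varepsilon)a\in P$ then $a$ is compatible, because $0$ is. Thus \eqref{comp} agrees with the pointwise inequality whenever the latter defines an open set.

\section{Preliminaries}\label{s:prelim}

\subsection{Standard facts}

We use invariance of domain, the de Rham theorem, and the basic facts of Finsler geometry \cite{BCS}. Shortest paths exist, and away from the boundary they are smooth geodesics. If $p\ne q$ are close interior points, then $d$ is smooth at $(p,q)$ and its differential is given by the first variation formula. The only other input is the Morse-Sard-Federer theorem \cite[3.4.3]{Fe}.

\begin{theorem}\label{t:sard}
Let $f$ be a $C^k$ map from an $m$-manifold to a manifold, with $k\ge1$, and let $0\le r<m$. The image of the set where $df$ has rank at most $r$ has zero $\mathcal{H}^{r+(m-r)/k}$ measure.
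\end{theorem}

A unit speed path $\gamma:[0,\ell]\to\tO$ is \emph{calibrated} by a function $u$ if $u(\gamma(\ell))-u(\gamma(0))=\ell$. Suppose that
\begin{equation}\label{sub}
u(q)-u(p)\le d(p,q)\qquad\text{for all }p,q.
\end{equation}
Then subarcs and concatenations of calibrated paths are calibrated. Calibrated paths are shortest, so they have no corners in the interior of $\tO$.

\subsection{The characteristic flow}

In canonical coordinates we write $W=(F,\xi)$, and $\partial_k$ denotes the derivative along a vector $k$, extended as a constant field in a product chart of $\RR\times\partial\Omega$.

\begin{lem}\label{l:W}
The map $W$ is an immersion, and $dU=\xi\circ dF$. If $x_i,x\in V$ and $W(x_i)\to W(x)$, then $x_i\to x$. In particular, $W$ is injective on $V$.
\end{lem}

\begin{proof}
By transversality, $dF$ is invertible at $t=0$. So $W$ is an immersion there, and hence everywhere, since each $\Phi_t$ is a diffeomorphism. By homogeneity, the flow preserves the Liouville form, which takes the value $H=1$ on $\partial_tW$. The pullback of this form by $\Gamma$ is $dg$, so its pullback by $W$ is $dg+dt=dU$.

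Let $x=(t,z)$ and $x_i=(t_i,z_i)$. For small $\varepsilon>0$, the covector $\Phi_{-t-\varepsilon}(W(x))$ is based outside $\Omega$. The same then holds for $\Phi_{-t-\varepsilon}(W(x_i))$ when $i$ is large, which forces $t_i<t+\varepsilon$. Applied to constant sequences, this shows that $W$ is injective on $V$. In general it shows that $(x_i)$ is bounded, and by injectivity its only limit point is $x$.
\end{proof}

The next lemma is Warner's regularity property \cite{Wa}.

\begin{lem}\label{l:conj}
If $0\ne k\in\ker dF_x$, then at $x$ the covector $\eta=\partial_k\xi$ satisfies
\[
\eta\circ dF_x=0,\qquad \eta(\partial_t\partial_kF)>0.
\]
Consequently, $\det dF$ vanishes at $x$ to order exactly $\dim\ker dF_x$ in the variable $t$.
\end{lem}

\begin{proof}
Since $W$ is an immersion, $\eta\ne0$. Differentiating $dU=\xi\circ dF$ gives $\partial_k\xi(\partial_lF)=\partial_l\xi(\partial_kF)=0$ at $x$, for every $l$. In particular $\eta(\partial_tF)=0$, whereas $\xi(\partial_tF)=1$, so $\eta\notin\RR\xi$. From $\partial_tF=H_\xi(F,\xi)$ we get $\eta(\partial_t\partial_kF)=H_{\xi\xi}(\eta,\eta)>0$.

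It follows that $k\mapsto\partial_t\partial_kF$ induces an isomorphism from the kernel of $dF_x$ to its cokernel. The last claim follows by expanding the determinant in a basis that extends a basis of the kernel.
\end{proof}

\subsection{Two compactness lemmas}

\begin{lem}\label{l:A}
Let $S$ be a balanced split locus and $A=A(S)$. Then $\alpha$ is continuous on $\Omega\setminus S$ and smooth near $\partial\Omega$. The set $\overline A$ is compact, and for every $p\in\Omega$ the map $W$ is a bijection from the nonempty set $Q_p=\overline A\cap F^{-1}(p)$ onto $R_p$.
\end{lem}

\begin{proof}
By injectivity of $F|_A$, no characteristic returns to $\partial\Omega$ before it meets $S$. As $S$ is closed, $A$ is therefore open in $[0,\infty)\times\partial\Omega$. The bijection $F|_A$ is a local diffeomorphism along $t=0$, and is open elsewhere by invariance of domain. This proves the first claim. In particular $R_p=\{\alpha(p)\}$ for $p\notin S$, and \eqref{bal} holds trivially at such points.

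Suppose that $\rho_S(z_i)\to\infty$ and $z_i\to z$. Then $[0,\infty)\times\{z\}\subset\overline A\subset V$. By Lemma \ref{l:conj} there is a nonconjugate point $x=(t,z)$ with $t>\rho_S(z)$. Put $p=F(x)$ and $w=W(x)\in R_p$. Since $x\notin A$ and $W$ is injective on $V$, we have $p\in S$. Apply \eqref{bal} with $w_i=W(t+1/i,z)$. It gives $w'(\partial_tF)\ge w(\partial_tF)=1$ for all $w'\in R_p$, so $R_p=\{w\}$ by \eqref{dual}. By Lemma \ref{l:W}, the points of $A$ lying over points near $p$ are then close to $x$, where $F$ is a local diffeomorphism. So $\alpha$ extends smoothly to a neighborhood of $p$, which is impossible at a point of a split locus.

Thus $\overline A$ is compact, and $W(Q_p)=R_p$. This set is nonempty because the complement of a split locus is dense.
\end{proof}

\begin{lem}\label{l:near}
Let $a$ be equivariant, with $G(y)-G(z)<d(z,y)$ for $y\ne z$. For each $L$ there is $\theta<1$ such that \eqref{comp} holds whenever $d(z,y)\le L$. The function $a=0$ is compatible.
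\end{lem}

\begin{proof}
Close boundary points are joined by a path in the boundary of length $(1+o(1))d(z,y)$, on which $dG\le\theta_0\varphi$. The remaining pairs with $d(z,y)\le L$ form a compact set modulo deck transformations. This proves the first claim. The same argument on $\Omega$ itself gives \eqref{comp} for $g$, and the inequality lifts because the covering map does not increase distances.
\end{proof}

\section{Proof of the main theorems}\label{s:main}

In this section we assume Proposition \ref{p:closed}. We work on $\tO$, where we put $U(t,z)=G(z)+t$.

\subsection{From a balanced split locus to a solution}

\begin{prop}\label{p:Stoa}
The lift of a balanced split locus $S$ equals $\Sing(u_a)$ for some equivariant compatible $a$.
\end{prop}

\begin{proof}
On a ball, a bounded closed one-form is the differential of a Lipschitz function, as one sees by mollifying. Local primitives differ by constants and $\tO$ is simply connected. Hence $\alpha=du$ almost everywhere, for a locally Lipschitz function $u$ on $\tO$. By Lemma \ref{l:A}, $u$ is $C^1$ outside $S$ and smooth near the boundary. Since $H(du)=1$ almost everywhere, mollification also gives \eqref{sub}.

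On the boundary $du$ restricts to $dg$, so $a=u-g$ is locally constant there. It is equivariant because $\alpha$ is invariant under deck transformations. Integrating $\alpha$ along characteristics gives $u\circ F=U$ on $A$, and hence on $\overline A$. So for every $p$ and every $(t,z)\in Q_p$,
\[
u(p)=G(z)+t\ge G(z)+d(z,p)\ge u_a(p)\ge u(p),
\]
where the last step is \eqref{sub}. Thus $u=u_a$.

It remains to check compatibility. Near the boundary, a calibrated path is an integral curve of the field dual to $du$, by \eqref{dual}. This field points strictly inwards, so a calibrated path can meet the boundary only at its initial point. In particular, $G(y)-G(z)<d(z,y)$ for $y\ne z$.

Fix $L>\sup\rho_S$. Let $\gamma:[0,\ell]\to\tO$ be calibrated, let $0<s<\ell$, and pick $(t,z)\in Q_{\gamma(s)}$. The characteristic from $z$ to $\gamma(s)$, followed by $\gamma|_{[s,\ell]}$, is calibrated and so has no corner. Hence the geodesic $\gamma|_{(0,s]}$, traced backwards, follows this characteristic. As it avoids the boundary, $s\le t$. Therefore $\ell<L$.

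The nonnegative invariant function $e(p,q)=d(p,q)-u(q)+u(p)$ is thus positive on $\{d=L\}$. By compactness of $\Omega$ it is at least some $\delta>0$ there. It is additive along shortest paths, so $e(z,y)\ge\delta\lfloor d(z,y)/L\rfloor\ge\frac{\delta}{2L}d(z,y)$ when $d(z,y)\ge L$. Together with Lemma \ref{l:near}, this proves \eqref{comp}. The next proposition now shows that $\Sing(u)$ is also the closure of the set where $u$ is not $C^1$. That closure is $S$, because $du=\alpha$ is continuous outside $S$ and has no continuous extension to a point with $\sharp R_p\ge2$.
\end{proof}

\subsection{From a solution to a balanced split locus}

This direction is well known; see \cite[Section 5]{AG1}. We include a proof that covers the noncompact manifold $\tO$. The argument for \eqref{bal} is the usual one for semiconcave functions, as in \cite{AG} and \cite[3.3.15]{CS}.

\begin{prop}\label{p:atoS}
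Let $a$ be equivariant and compatible, and let $u=u_a$. Then $\Sing(u)$ is the lift of a balanced split locus. Outside $\Sing(u)$, the function $u$ is smooth and $du=\alpha$.
\end{prop}

\begin{proof}
By \eqref{comp}, $u=G$ on the boundary, and for a fixed $y\in\partial\tO$,
\begin{equation}\label{proper}
G(z)+d(z,p)\ge G(y)+(1-\theta)d(z,y)-d(p,y).
\end{equation}
So the infimum defining $u(p)$ is attained, and $u$ satisfies \eqref{sub}. A shortest path from a minimizing $z$ to $p$ is calibrated, and by \eqref{comp} it does not return to the boundary. It is therefore a geodesic, and the first variation in $z$ shows that it is the characteristic from $z$. Hence $F$ maps the closed set
\[
B=\{x\in V:U(x)=u(F(x))\}
\]
onto $\tO$, and $F|_B$ is proper by \eqref{proper}. We can write $B=\{(t,z):0\le t\le\tau(z)\}$, and $\tau$ is bounded by properness and equivariance. Let $S$ be the closure of the set of points with at least two preimages in $B$.

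\emph{Step 1. If $x=(t,z)\in B$ has $t=0$ or $t<\tau(z)$, then $x$ is nonconjugate and is the only preimage of $p=F(x)$ in $B$.} This is clear for $t=0$. For $0<t<\tau(z)$, a second preimage would produce a calibrated path with a corner at $p$.

To see that $x$ is nonconjugate, let $q=F(t+\varepsilon,z)$ with $\varepsilon>0$ small. Put $\psi=u(q)-d(\cdot,q)$ and $f=U-\psi\circ F$. Near $x$ the function $f$ is smooth and nonnegative, because $\psi\circ F\le u\circ F\le U$. On the $t$-line through $x$ we have $f=0$ and $\xi=d\psi(F)$. Since $df=(\xi-d\psi(F))\circ dF$, on that line
\[
0\le\partial_k^2f=\partial_k\xi(\partial_kF)-D^2\psi(\partial_kF,\partial_kF).
\]
If $0\ne k\in\ker dF_x$, the right side vanishes at $x$ and has positive $t$-derivative there, by Lemma \ref{l:conj}. This is a contradiction.

\emph{Step 2. The set $S$ is a split locus.} Take $x$ and $p$ as in Step 1. Since $F|_B$ is proper and onto, its inverse near $p$ is the smooth local inverse of $F$ at $x$. It follows that $p\notin S$, that $u$ is smooth near $p$ with $du(p)=W(x)$, and that $\tau(z)>t$. In particular $\tau>0$, and $S$ avoids the boundary.

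Outside $S$, the proper map $F|_B$ has a continuous inverse. By invariance of domain, this inverse sends interior points to interior points of $B$. So $F(\tau(z),z)\in S$ for every $z$. We conclude that $\rho_S=\tau$, that $S$ splits $\tO$, and that $\overline{A(S)}=B$. Then $R_p=W(B\cap F^{-1}(p))$, so $S$ is a split locus by the injectivity of $W$.

\emph{Step 3. The set $S$ is balanced and equals $\Sing(u)$.} Let $p$ be an interior point, let $w=W(t,z)\in R_p$, and put $p'=F(t-\varepsilon,z)$. The function $u(p')+d(p',\cdot)$ touches $u$ from above at $p$, with differential $w$. So, in a chart and with a locally uniform constant $C$,
\begin{equation}\label{semi}
u(q)\le u(p)+w(q-p)+C|q-p|^2.
\end{equation}
Adding this inequality for $q=p_i$ to the corresponding one for $w_i\in R_{p_i}$ gives
\[
(w_i-w)(p-p_i)\ge-2C|p-p_i|^2,
\]
which implies \eqref{bal}. Inequality \eqref{semi} also shows that $u$ is not differentiable where $\sharp R_p\ge2$. So $S=\Sing(u)$.

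Finally, $u\circ\phi-u$ is constant for each deck transformation $\phi$, so $S$ and its properties descend to $\Omega$.
\end{proof}

\subsection{Proof of Theorems \ref{t:0}, \ref{t:1} and \ref{t:2}}

The map $a\mapsto S[a]$ is well defined by Proposition \ref{p:atoS} and onto by Proposition \ref{p:Stoa}. If $S[a]=S[a']$, then $du_a=\alpha=du_{a'}$ almost everywhere. So $u_a-u_{a'}$ is constant, and so is $a-a'$. This proves part 1 of Theorem \ref{t:2}, of which Theorems \ref{t:0} and \ref{t:1} are special cases.

By the de Rham theorem, $H^1(\Omega,\partial\Omega;\RR)$ is the space of closed forms $\beta$ with zero pullback to $\partial\Omega$, modulo differentials of functions vanishing on $\partial\Omega$. The function $a_\beta$ is constant exactly when $\beta$ is such a differential. Conversely, let $a$ be equivariant. Choose a closed form on $\Omega$ whose periods are the constants $a\circ\phi-a$, and let $b$ be a primitive on $\tO$. Then $a-b$ descends to $\partial\Omega$ and extends to a smooth function $f$ on $\Omega$. The form $\beta=db+df$ has $a_\beta=a$. This is the required identification.

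The compatible functions form a convex set, which contains $0$ by Lemma \ref{l:near}. It is open because the cohomology is finite dimensional and $a_\beta(y)-a_\beta(z)\le(\max H(\beta))\,d(z,y)$. \qed

\section{Proof that $d\alpha=0$}\label{s:closed}

Fix a balanced split locus $S\subset\Omega$. Let $Z$ be the set of points $p$ such that $Q_p$ contains a conjugate point or has at least three elements. We show that $\Hn(Z)=0$ and that $\alpha$ is closed outside $Z$, and then we remove $Z$. The first two steps follow \cite[Lemma 2]{IT98} and \cite[Sections 6 and 7]{AG1}.

By Lemma \ref{l:A}, $Z$ avoids a neighborhood of the boundary. If $n=1$ then $Z$ is empty, so we assume $n\ge2$ when estimating its measure.

\subsection{Conjugate points}

\begin{lem}\label{l:conjnull}
The image under $F$ of the conjugate points of $\overline A$ has zero $\Hn$ measure.
\end{lem}

\begin{proof}
Theorem \ref{t:sard} disposes of the points where $dF$ has rank at most $n-2$. By Lemma \ref{l:conj}, the points of rank $n-1$ form a smooth hypersurface $\Sigma$, on which $\det dF$ has a simple zero. By Theorem \ref{t:sard} again, it suffices to show that $F|_\Sigma$ has rank at most $n-2$ at every $x\in\Sigma\cap\overline A$.

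Choose coordinates centred at $x$ and at $p=F(x)$ in which
\[
F(x',x_n)=(x',f(x',x_n)),\qquad df(0)=0.
\]
Then $\Sigma=\{\partial_nf=0\}$. If $\partial_n^2f(0)=0$, the kernel $\RR\partial_n$ of $dF_x$ is tangent to $\Sigma$, and we are done.

Otherwise we may assume $\partial_n^2f(0)>0$, so that $f\ge-C|x'|^2$ on a neighborhood $O$ of $x$. The velocity of the characteristic at $p$ has the form $X=(X',0)$. For small $\varepsilon>0$ the point $p_\varepsilon=(-\varepsilon X',-\varepsilon^{3/2})$ lies outside $F(O)$, and $(p-p_\varepsilon)/\varepsilon\to X$. Choose points of $Q_{p_\varepsilon}$. Along a subsequence they converge to some $x^*\in Q_p$ with $x^*\ne x$. By \eqref{bal}, $W(x^*)(X)\ge W(x)(X)=1$. So $W(x^*)=W(x)$ by \eqref{dual}, contradicting Lemma \ref{l:W}.
\end{proof}

\subsection{Cleave and crossing points}

Let $p$ be an interior point such that $Q_p$ contains no conjugate point. Then $Q_p$ is compact and discrete, say with $N$ elements. Let $s_1,\dots,s_N$ be the corresponding local inverses of $F$, defined on a small neighborhood $D$ of $p$. Since $\overline A$ is compact, we may assume that $Q_q\subset\{s_1(q),\dots,s_N(q)\}$ for all $q\in D$. Put
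\[
u_j=U\circ s_j,\qquad C_j=\{q\in D:s_j(q)\in\overline A\}.
\]
By Lemma \ref{l:W}, the $du_j=W\circ s_j$ are unit covectors, and they are pairwise distinct if $D$ is small. The sets $C_j$ are closed in $D$, cover $D$ and contain $p$, and $R_q=\{du_j(q):q\in C_j\}$. Condition \eqref{bal} now reads as follows. If $q\in C_i$ is a limit of points $q_m\in C_j$, then
\begin{equation}\label{star}
\frac{q_m-q}{|q_m-q|}\to v\quad\Longrightarrow\quad du_j(v)\le du_i(v)\ \text{ at }q.
\end{equation}

\begin{lem}\label{l:triple}
For distinct $i,j,k$, the set $E=C_i\cap C_j\cap C_k$ has zero $\Hn$ measure.
\end{lem}

\begin{proof}
Three distinct points of a strictly convex sphere are not collinear. So $y'=(u_i-u_j,u_i-u_k)$ is a submersion, and locally it is part of a coordinate system $(y',y'')\in\RR^2\times\RR^{n-2}$. By \eqref{star}, $dy'(v)=0$ for every direction $v$ along which $E$ accumulates at one of its points. Hence $E$ is the union, over $m\in\mathbb N$, of the sets
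\[
E_m=\{q\in E:\ |y'(r)-y'(q)|\le|y''(r)-y''(q)|\text{ for all }r\in E\text{ with }|r-q|<1/m\}.
\]
Any subset of $E_m$ of diameter less than $1/m$ is a Lipschitz graph over a subset of $\RR^{n-2}$, and so is $\Hn$-null.
\end{proof}

\begin{lem}\label{l:double}
If $N\le2$, then near $p$ the set $S$ lies in a smooth hypersurface and $\alpha$ is the differential of the Lipschitz function $\min_j(u_j-u_j(p))$.
\end{lem}

\begin{proof}
If $N=1$, then $S\cap D=\emptyset$ and $\alpha=du_1$. Let $N=2$, and add constants so that $u_1(p)=u_2(p)=0$. Take coordinates in which $p=0$, $D$ is a ball centred at $0$, and the first coordinate is $y_1=u_1-u_2$.

Suppose that some $q\in C_1$ has $y_1(q)>0$. The constant vector $v=q$ satisfies $du_1(v)>du_2(v)$ throughout $D$. By \eqref{star} at $p$, we have $sq\notin C_1$ for small $s>0$. So there is a least $s_0>0$ with $s_0q\in C_1$, and $sq\in C_2$ for $0<s<s_0$. Now \eqref{star} at $s_0q$ gives $du_2(-v)\le du_1(-v)$, a contradiction.

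Therefore $C_1\subset\{u_1\le u_2\}$, and by symmetry $C_2\subset\{u_2\le u_1\}$. At each point $q$ off the hypersurface $\{y_1=0\}$, the only element of $R_q$ is thus the differential of $\min(u_1,u_2)$. Since $S$ is a split locus, it contains no such point.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{p:closed}]
The local description above shows that the complement of $Z$ is open, so $Z$ is compact. Countably many neighborhoods $D$ cover the interior points for which $Q_p$ has no conjugate point. So Lemmas \ref{l:conjnull} and \ref{l:triple} give $\Hn(Z)=0$. By Lemma \ref{l:double}, $S$ has Lebesgue measure zero and $d\alpha=0$ outside $Z$.

Let $\sigma$ be a smooth $(n-2)$-form with compact support in an interior chart, and let $0<\varepsilon<1$. Cover $Z\cap\operatorname{supp}\sigma$ by finitely many open balls $B(p_i,r_i)$ with $\sum r_i^{n-1}<\varepsilon$. Choose smooth functions $0\le\chi_i\le1$ that vanish on $B(p_i,r_i)$, equal $1$ outside $B(p_i,2r_i)$, and satisfy $|d\chi_i|\le2/r_i$. Their product $\chi$ satisfies
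\[
\|1-\chi\|_{L^1}+\|d\chi\|_{L^1}\le C\sum(r_i^n+r_i^{n-1})\le2C\varepsilon.
\]
The support of $\chi\sigma$ avoids $Z$, so $\int\alpha\wedge d(\chi\sigma)=0$. Since $\alpha$ is bounded,
\[
\left|\int\alpha\wedge d\sigma\right|=\left|\int\alpha\wedge d\big((1-\chi)\sigma\big)\right|\le C'\varepsilon,
\]
with $C'$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $d\alpha=0$.
\end{proof}

\end{document}
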